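\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\begin{document}
\title[A tight Erd\H{o}s-P\'osa theorem for group-labelled graphs]{A tight Erd\H{o}s-P\'osa theorem for cycles in graphs labelled by multiple abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gollin, Hendrey, Kwon, Oum, and Yoo considered graphs labelled by $m$ abelian groups with at most $\omega$ forbidden values in each, and determined when the cycles avoiding these values have the Erd\H{o}s-P\'osa property. Their bound on the hitting set is at least exponential in the number~$k$ of cycles sought. We prove the bound $Ck\log k$ in every case in which the property holds, where $C$ depends only on $m$ and~$\omega$. This order is optimal for every nonempty set of allowable values. For graphs excluding a fixed minor we obtain a linear bound.
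\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Erd\H{o}s and P\'osa~\cite{EP}, a graph without $k$ disjoint cycles becomes a forest after the deletion of $O(k\log k)$ vertices, and this order cannot be lowered. A similar duality holds for many families of constrained cycles, but usually with a far weaker bound. The most general result of this kind for abelian groups is due to Gollin, Hendrey, Kwon, Oum, and Yoo~\cite{GHKOY}. We show that every family which satisfies their criterion has the original bound of Erd\H{o}s and P\'osa.

Here is a concrete instance. For a family $\mathcal S$ of vertex sets, an \emph{$\mathcal S$-cycle} is a cycle meeting each of them. Logarithms are binary, and disjoint subgraphs share no vertex.

\begin{theorem}\label{thm:concrete}
Fix integers $\ell$, $\ell_0$, $z\ge1$, and $s\ge0$. In graphs with a family $\mathcal S$ of $s$ vertex sets, consider the $\mathcal S$-cycles whose length is at least $\ell_0$ and congruent to $\ell$ modulo~$z$. If the absence of $k$ disjoint such cycles guarantees a hitting set of size bounded in terms of~$k$, then it guarantees one of size $O(k\log k)$.
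\end{theorem}

\subsection*{The main theorem on group-labelled graphs}
Let $\Gamma$ be an abelian group. In a graph with a \emph{$\Gamma$-labelling} $\gamma\colon E(G)\to\Gamma$, the \emph{value} $\gamma(H)$ of a subgraph $H$ is the sum of its labels. Given $A\subseteq\Gamma$, a cycle is \emph{allowable} if its value lies in~$A$. By \cite[Theorem~1.2]{GHKOY}, the allowable cycles can have the Erd\H{o}s-P\'osa property only if
\begin{enumerate}[label=(\arabic*)]
\item\label{c1} $\gen{2a}$ meets $A$ for every $a\in A$, and
\item\label{c2} whenever $\gen{a,b,c}$ meets $A$, so does one of $\gen{a,b}$, $\gen{b,c}$, and $\gen{a,c}$.
\end{enumerate}
By \cite[Theorem~1.3]{GHKOY}, these conditions are sufficient when $A$ is obtained by forbidding finitely many values in each factor of a product. The bounding function $f$ constructed there satisfies $f(k)\ge12f(k-1)$. We replace it by the optimal one.

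\begin{theorem}\label{thm:intro}
For all positive integers $m$ and $\omega$ there is a constant $C$ as follows. Let $\Gamma_1,\dots,\Gamma_m$ be abelian groups, let $\Omega_j\subseteq\Gamma_j$ have size at most~$\omega$, and suppose that $A=\prod_j(\Gamma_j\setminus\Omega_j)$ satisfies \ref{c1} and~\ref{c2} in $\Gamma=\prod_j\Gamma_j$. Then for all $k\ge2$, every $\Gamma$-labelled graph has $k$ disjoint allowable cycles or a set of at most $Ck\log k$ vertices meeting all allowable cycles.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ as follows. For every nonempty subset $A$ of an abelian group $\Gamma$ and every $k\ge2$, there is a $\Gamma$-labelled graph without $k$ disjoint allowable cycles in which at least $ck\log k$ vertices are needed to meet all allowable cycles.
\end{theorem}

Thus, for every nonempty $A$ of this product form, the best bounding function either does not exist or is $\Theta(k\log k)$. The groups may be infinite, and the constants do not depend on them. We also prove that the logarithm can be dropped in every proper minor-closed class.

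\subsection*{Related work}
The order $k\log k$ was established for cycles through one prescribed set by Pontecorvi and Wollan~\cite{PW}, for long cycles by Fiorini and Herinckx~\cite{FH}, and for both constraints together by Bruhn, Joos, and Schaudt~\cite{BJS}. Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR} proved it for planar minors and deduced it for cycles of length $0$ modulo~$z$. Linear bounds for planar minors in minor-closed classes are due to Fomin, Saurabh, and Thilikos~\cite{FST}. The theorems on group-labelled graphs in \cite{Wol11,HJW,TY,GHKKO,GHKOY} have much larger bounds.

Our proof uses the wall lemmas of Gollin, Hendrey, Kawarabayashi, Kwon, and Oum~\cite{GHKKO}, but only for walls of constant order. Several other ideas are borrowed. Packing cycles inside a sparse frame goes back to Simonovits~\cite{Sim}. Lemma~\ref{lem:sparse} is a version for subdivisions of the linear-size sparsifiers for small cuts of Chalermsook et al.~\cite{Chal}, and its last step is a standard protrusion replacement. Lemma~\ref{lem:zero} is a variant of facts on $3$-connected labelled graphs used by Thomas and Yoo~\cite{TY}. In Lemma~\ref{lem:rich} we use an idea of Montgomery~\cite{Mon}: only small sets are required to expand, and they are then joined by the pigeonhole principle.

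\subsection*{Overview}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states the full theorem and sketches its proof, and Section~\ref{sec:tools} lists the results that we quote. Sections~\ref{sec:groups}--\ref{sec:cycles} develop the lemmas, which are combined in Section~\ref{sec:proof}. Section~\ref{sec:app} derives the theorems above and describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and a path may be a single vertex. For $S\subseteq V(H)$, let $N_H(S)$ be the set of vertices outside $S$ with a neighbour in~$S$, and let $\partial_HS$ be the set of edges with exactly one end in~$S$. The \emph{congestion} of a family of subgraphs is the largest number of its members that contain a common vertex. A set $Y$ is \emph{linked to} $B$ if there are $|Y|$ disjoint paths from $Y$ to~$B$. A \emph{$3$-fan} from $u\notin B$ to $B$ consists of three paths from $u$ to $B$ which share only $u$ and meet $B$ only in their last vertices.

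\subsection{Havens and anchored vertices}
A \emph{haven of order $\rho$} in $H$ assigns to each set $Z$ of fewer than $\rho$ vertices a component $\beta(Z)$ of $H-Z$, so that $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$. If $|Z|+2<\rho$, then a vertex $u$ is \emph{$Z$-central} if $u\in\beta(Z\cup Z')$ for every set $Z'\not\ni u$ of at most two vertices.

Similarly, $u$ is \emph{$(B,s)$-anchored} in $H$ if, for every set $Z'\not\ni u$ of at most two vertices, the component of $H-Z'$ containing $u$ has more than $s$ vertices of~$B$. For $s=0$ we say \emph{$B$-anchored}. By Menger's theorem, this means that $u$ lies in $B$ or has a $3$-fan to~$B$.

\begin{lemma}\label{lem:tripod}
If all $(B,s)$-anchored vertices are deleted from $H$, then each remaining component has at most two neighbours in~$H$. The same holds for the $Z$-central vertices in the graph $H-Z$.
\end{lemma}

\begin{proof}
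A component with three neighbours contains a vertex $v$ joined to them by three paths that share only~$v$. Let $Z'$ witness that $v$ is not anchored (or not central). One of the paths avoids~$Z'$, so $Z'$ witnesses the same for its other end, a contradiction.
\end{proof}

\subsection{Splitting a graph}

\begin{lemma}\label{lem:split}
Let $r$ be a positive integer, let $q\ge2r$, $\eps\ge0$, and $n\ge2$, and let $H$ be a graph on at most $n$ vertices with weights $\mu\colon V(H)\to[0,2]$. There is a set $Y$ of at most $r\mu(H)/q+\eps n$ vertices such that every component $P$ of $H-Y$ has the following properties.
\begin{enumerate}
\item If $\mu(P)>4q$, then $P$ has a haven $\beta_P$ of order $r$ such that, for $|Z|<r$, the components of $P-Z$ other than $\beta_P(Z)$ have total weight at most~$q$.
\item Every nonempty $S\subseteq V(P)$ satisfies $|\partial_PS|\ge\eps|S|\log(|V(P)|/|S|)/\log n$.
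\end{enumerate}
\end{lemma}

\begin{proof}
Apply two operations to the current components $P$ for as long as possible. If $|Z|<r$ and the components of $P-Z$ can be divided into two groups, each of weight more than~$q$, delete~$Z$. If $S$ violates~(b), delete $N_P(S)$.

The sum $\sum_P\max\{0,\mu(P)/q-1\}$ never increases, and the first operation lowers it by at least~$1$. So this operation deletes at most $r\mu(H)/q$ vertices in all. For the second operation, charge $\eps\log(|V(P)|/|S|)/\log n$ to each vertex of~$S$. That vertex then lies in a component with at most $|S|$ vertices, so its charges sum to at most~$\eps$.

Finally, let $P$ be a remaining component with $\mu(P)>4q$, and let $|Z|<r$. Then $\mu(P-Z)>3q$. As the first operation is not available, one component of $P-Z$ has weight more than $q$ and the others have total weight at most~$q$. Let $\beta_P(Z)$ be that component.
\end{proof}

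\subsection{Walls and labellings}
Walls, and their order, rows, columns, and nails, are as in \cite[Section~2.1]{GHKOY}. We write $V_3(W)$ for the set of vertices of degree~$3$ in a wall~$W$. A \emph{$c$-column-slice} is a subwall formed by $c$ consecutive columns and the parts of the rows between them. A \emph{$B$-path} is a nontrivial path that meets $B$ exactly in its ends. A \emph{$W$-handle} is a $V(W)$-path whose ends are ends of rows. Prolonging it along these rows to a column-slice gives its \emph{row-extension}. A haven $\beta$ \emph{dominates} a wall of order $g$ if, for $|Z|<g$, every row and column avoiding $Z$ lies in~$\beta(Z)$.

\emph{Shifting} a labelling means repeatedly adding an element of order~$2$ to the labels of all edges at a vertex. It changes neither $\gamma(O)$ for a cycle $O$ nor $2\gamma(P)$ for a path~$P$.

\section{The main theorem}\label{sec:main}

\subsection{Statement}
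We prove the optimal bound in the more general setting of \cite[Theorem~8.2]{GHKOY}, where coordinates that are non-zero in every large wall are exempt from \ref{c1} and~\ref{c2}. Let $\Gamma=\prod_{j\in[m]}\Gamma_j$, with projections $\pi_j$, and let $\Omega_j\subseteq\Gamma_j$ have size at most~$\omega$. Write $\gamma_j=\pi_j\circ\gamma$, and for $I\subseteq[m]=\{1,\dots,m\}$ put
\[A_I=\{g\in\Gamma:\pi_j(g)\notin\Omega_j\text{ for all }j\in I\}.\]
The set of allowable values is $A=A_{[m]}$.

\begin{theorem}\label{thm:main}
For all positive integers $m$, $\omega$, and $\theta$ there is a constant $C$ as follows. Let $0\le m'\le m$, and suppose that $A'=A_{[m']}$ satisfies \ref{c1} and~\ref{c2}. Let $G$ be a $\Gamma$-labelled graph in which, for each $j>m'$, every wall of order at least $\theta$ has a cycle of non-zero $\gamma_j$-value. Then for all $k\ge2$, the graph $G$ has $k$ disjoint allowable cycles or a set of at most $Ck\log k$ vertices meeting all allowable cycles.

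If $G$ has no $K_s$-minor, then $Ck\log k$ may be replaced by $C'k$, where $C'=C'(m,\omega,\theta,s)$.
\end{theorem}

Until the end of Section~\ref{sec:proof}, we keep these hypotheses and assume that $G$ has no $k$ disjoint allowable cycles. We fix a smallest set $X$ meeting all allowable cycles and put $t=|X|$. Its minimality is used only through the next lemma.

\begin{lemma}\label{lem:min}
Let $Y\subseteq V(G)$ and $q\ge0$.
\begin{enumerate}
\item At most $|Y|$ vertices of $X$ lie in $Y$ or in components of $G-Y$ without allowable cycles.
\item At most $|Y|+qk$ vertices of $X$ lie in $Y$ or in components of $G-Y$ that have at most $q$ vertices of~$X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing the vertices counted in (a) by $Y$ gives another hitting set. Part~(b) follows because fewer than $k$ components contain allowable cycles.
\end{proof}

\subsection{Proof sketch}
Call $(g,g')\in\Gamma^2$ a \emph{good pair} if $\gen{g,g'}$ meets~$A'$. We first find a subgraph of bounded degree in which a constant fraction of $X$ expands up to a large constant scale~$L$ (Lemma~\ref{lem:core}). We then collect $\Omega(t)$ connected subgraphs of bounded congestion, each containing paths with anchored ends whose values generate an element of~$A'$ (Lemma~\ref{lem:trees}). By~\ref{c2}, two paths from each subgraph already form a good pair, and this lets us make the subgraphs disjoint by Menger's theorem.

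Next we reduce the whole configuration to a graph with $O(t)$ vertices (Lemma~\ref{lem:sparse}). There we find $\Omega(t/\log t)$ disjoint subgraphs, each having a haven of large constant order to which many good pairs are attached (Lemma~\ref{lem:rich}). By~\ref{c1}, each of them yields an allowable cycle (Lemma~\ref{lem:one}). The scale $L$ has to be large compared with the maximum degree and with the losses in the collecting step, so these must not depend on~$L$.

\section{Tools from the literature}\label{sec:tools}

\subsection{Finding and cleaning a wall}
A haven of order $3r$ defines a tangle of order $r$, by directing each separation to the side that the haven selects. So the grid theorem can be stated as follows.

\begin{theorem}[Robertson, Seymour, and Thomas~\cite{RST}]\label{thm:wall}
For every $g\ge3$, every haven of sufficiently large order dominates a wall with $g$ rows and $g$ columns.
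\end{theorem}

\begin{lemma}\label{lem:central}
If the order of a haven is large enough in terms of $|Z|$, then at least three vertices are $Z$-central.
\end{lemma}

\begin{proof}
In a dominated wall of order $100(|Z|+1)$, some $30$ consecutive rows and $30$ consecutive columns avoid~$Z$. Let $u$ be any vertex of degree~$3$ near the middle of the subwall that they span. This subwall has three paths from $u$ that share only~$u$, each meeting three of the $30$ rows. Any set $Z'\not\ni u$ of size at most two misses one of these paths and one of its three rows. Hence $u\in\beta(Z\cup Z')$.
\end{proof}

A wall is \emph{$(I,\ell)$-clean} if all its paths between nails have $\gamma_j$-value zero for $j\in I$, while for each $j\notin I$ every subwall with $\ell$ rows and $\ell$ columns has a cycle of non-zero $\gamma_j$-value. Column-slices inherit this property. Part~(a) below combines Theorem~\ref{thm:wall} with \cite[Lemmas~2.8 and~5.1]{GHKKO}, and parts (b) and~(c) are \cite[Lemmas~8.1 and~6.1]{GHKKO}. All are restated in \cite[Section~4]{GHKOY}.

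\begin{lemma}[Gollin et al.~\cite{GHKKO}]\label{lem:walltools}
For fixed $m$ and $\omega$ there are functions $c$, $w$, and $f$ such that the following hold in every $\Gamma$-labelled graph.
\begin{enumerate}
\item Let $\psi\colon\{0,\dots,m+1\}\to\mathbb N_{\ge3}$. For every haven whose order is large enough in terms of~$\psi$, there are $I\subseteq[m]$ and a dominated wall with $\psi(|I|)$ rows and columns which, after shifting, is $(I,\psi(|I|+1)+2)$-clean.
\item Let $W$ be an $(I,\ell)$-clean wall of order at least $c(h,\ell)$. If the values of some at most $h$ disjoint $W$-handles sum to an element of $A_I$, then there is an allowable cycle.
\item Let $d\ge3$, let $W$ be a wall of order at least $w(s,d)$, and let $\Lambda$ be a subgroup containing the values of all $V_3(W)$-paths in~$W$. Let $\cP_1,\dots,\cP_i$, where $i\ge0$, be sets of $4s$ $W$-handles, all pairwise disjoint. Suppose that there are $f(s)$ disjoint $V_3(W)$-paths with values outside~$\Lambda$. Then there are a $d$-column-slice $W'$ and sets $\cP'_1,\dots,\cP'_{i+1}$ of $s$ $W'$-handles, all pairwise disjoint, such that $\cP'_l$ consists of row-extensions of members of $\cP_l$ for $l\le i$, and the members of $\cP'_{i+1}$ have values outside~$\Lambda$.
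\end{enumerate}
\end{lemma}

\subsection{Packing paths}

\begin{theorem}[Wollan~\cite{Wol10}]\label{thm:wollan}
For every vertex set $B$ and integer $s\ge1$, a graph labelled by an abelian group has $s$ disjoint non-zero $B$-paths or a set of at most $50s^4$ vertices meeting all of them.
\end{theorem}

\begin{theorem}[Mader~\cite{Mad}]\label{thm:mader}
Let a set of vertices of a graph be partitioned into classes. If there are at most $s$ disjoint paths with ends in different classes, then some set of at most $2s$ vertices meets all such paths.
\end{theorem}

\subsection{Small cuts and rooted minors}
The next statement is the usual bound on the number of important cuts.

\begin{lemma}[see {\cite[Theorem~8.11]{Cyg}}]\label{lem:important}
Let $U\subseteq V(H)$ and $v\in V(H)\setminus U$. Among the connected sets $S\subseteq V(H)\setminus U$ with $v\in S$ and $|\partial_HS|\le b$, at most $4^b$ are maximal under inclusion.
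\end{lemma}

For a graph $F$ with a set of labelled roots, its \emph{type} is the set of all families of disjoint sets of roots whose members lie in pairwise disjoint connected subgraphs of~$F$.

\begin{lemma}\label{lem:type}
Every graph with at most $b$ roots has a subgraph with the same roots and type in which the number of vertices of degree other than~$2$ is bounded in terms of~$b$.
\end{lemma}

\begin{proof}
There are finitely many types. Graphs with at most $b$ labelled roots are well-quasi-ordered by rooted minors~\cite{RS}, so each type has finitely many minor-minimal members. Thus our graph has a rooted minor of bounded size and of the same type. A minimal subgraph containing this rooted minor is as required.
\end{proof}

\section{Lemmas for products of abelian groups}\label{sec:groups}

Fix $I\subseteq[m]$. For $S\subseteq\Gamma$, define
\[S^\perp=\{x\in\Gamma:(x+S)\cap A_I=\emptyset\}\qquad\text{and}\qquad\cl(S)=\{g\in\Gamma:\gen S^\perp+g=\gen S^\perp\}.\]

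\begin{lemma}\label{lem:chain}
There is an integer $h=h(m,\omega)$ for which the following hold.
\begin{enumerate}
\item There is no chain $S_0^\perp\supsetneq\dots\supsetneq S_h^\perp$.
\item If $(S\cup(S+g))^\perp=S^\perp$, then $S^\perp+g=S^\perp$.
\item The set $\cl(S)$ is a subgroup containing $S$, and it meets $A_I$ if and only if $\gen S$ does. If $S\subseteq S'$, then $\cl(S)\subseteq\cl(S')$. There is no chain $\cl(S_0)\subsetneq\dots\subsetneq\cl(S_h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given such a chain, choose for each $i\in[h]$ elements $x_i\in S_{i-1}^\perp$ and $y_i\in S_i$ with $x_i+y_i\in A_I$. For $i<l$ we have $x_l+y_i\notin A_I$. Colour $\{i,l\}$ by a pair $(j,o)$ with $j\in I$ and $\pi_j(x_l+y_i)=o\in\Omega_j$. If $h$ is large, Ramsey's theorem gives a monochromatic triple $i<l<p$. Then $x_l+y_l=(x_l+y_i)+(x_p+y_l)-(x_p+y_i)$ has $j$-th coordinate~$o$, a contradiction.

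(b) The hypothesis gives $S^\perp+g\subseteq S^\perp$. If this inclusion were strict, the sets $S^\perp+ig=(S-ig)^\perp$ would contradict~(a).

(c) Clearly $\cl(S)$ is a subgroup containing~$S$. The set $\gen S^\perp$ avoids $A_I$ and is invariant under $\cl(S)$, so $\cl(S)^\perp=\gen S^\perp$. This proves the first assertion, since a set $\Lambda$ avoids $A_I$ exactly when $0\in\Lambda^\perp$. It also shows that $\cl(S)^\perp$ determines $\cl(S)$, so the last assertion follows from~(a). If $S\subseteq S'$, then $\gen{S'}^\perp=\bigcap_{g\in\gen{S'}}(\gen S^\perp-g)$, which is invariant under $\cl(S)$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Good pairs have the following properties.
\begin{enumerate}
\item If $(g,g')$ is good, then $\gen{2g,2g'}$ meets $A'$.
\item If $S$ is finite and nonempty and $\gen S$ meets $A'$, then $S\times S$ contains a good pair.
\item If $(g_x,g'_x)$ is good for each $x$ in a finite set $B$, then there is $B^*\subseteq B$ with $|B^*|\ge16^{-m\omega}|B|$ such that $(g_x,g'_y)$ is good for all $x,y\in B^*$.
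\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from~\ref{c1}. For (b), suppose that $|S|\ge3$ and write an element of $A'$ as an integer combination of~$S$. Apply \ref{c2} to the first term, the second term, and the sum of the rest. This shows that a proper subset of $S$ generates an element of $A'$, and we conclude by induction.

For (c), we use \cite[Corollary~7.2]{GHKKO}: if some integer combination of given elements lies in~$A'$, then so does one with coefficients in $[2^{m\omega}]$. So there are $d,d'$ such that $dg_x+d'g'_x\in A'$ for at least $4^{-m\omega}|B|$ indices~$x$. For each $j\le m'$ and $o\in\Omega_j$, independently, colour the relevant elements of $\Gamma_j$ red or blue at random. Keep one of these indices $x$ if, for every $(j,o)$, the element $\pi_j(dg_x)$ is red and $o-\pi_j(d'g'_x)$ is blue. The two elements are distinct, so $x$ is kept with probability at least $4^{-m\omega}$. If $x$ and $y$ are kept, then $dg_x+d'g'_y\in A'$.
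\end{proof}

\section{Sparse frames}\label{sec:frames}

\subsection{Preserving small cuts}
For a set $U\subseteq V(H)$ of \emph{terminals} and $T\subseteq U$, put
\[\kappa_H(T)=\min\{|N_H(S)|:S\subseteq V(H),\ S\cap U=T\}.\]
By Menger's theorem, this is the largest number of paths from $T$ to $U\setminus T$ that are pairwise disjoint outside~$T$.

\begin{lemma}\label{lem:sparse}
For all $\Delta$ and $L$ there is a constant $C_1$ as follows. Let $H$ have maximum degree at most~$\Delta$, let $U\subseteq V(H)$, and let $K_1,\dots,K_p$, where $p\ge0$, be disjoint connected subgraphs that each meet~$U$. Then $H$ contains a subdivision of a graph $J$ with $U\subseteq V(J)\subseteq V(H)$ and $|V(J)|\le C_1|U|$ such that
\begin{enumerate}
\item $\min\{\kappa_J(T),L\}=\min\{\kappa_H(T),L\}$ for all $T\subseteq U$ with $|T|\le L$, and
\item the sets $V(K_i)\cap U$ lie in pairwise disjoint connected subgraphs of~$J$.
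\end{enumerate}
\end{lemma}

\begin{proof}
We may take each $K_i$ to be a tree whose leaves are terminals. Delete edges outside these trees for as long as the numbers in (a) do not change, and delete isolated non-terminals. Put $b=2L\Delta$, and call a set $S\subseteq V(H)\setminus U$ \emph{thin} if $|\partial S|\le b$.

Let $e$ be an edge outside the trees. There is a set $S$ with $T=S\cap U$ of size at most $L$ and $|N_{H-e}(S)|<\min\{\kappa_H(T),L\}$. We may assume that every component of $(H-e)[S]$ meets~$T$. Then $e\in\partial_HS$ and $|N_H(S)|\le L$. Each component of $H[S\setminus U]$ has at most $2L$ neighbours, one of which is a terminal. Hence $e$ has an end in $U$ or in a connected thin set that meets $N_H(U)$. By Lemma~\ref{lem:important}, there is a family $\mathcal F$ of at most $4^b\Delta|U|$ thin sets such that every edge outside the trees has an end in $U\cup\bigcup\mathcal F$.

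We have $|\partial(S\setminus S')|+|\partial(S'\setminus S)|\le|\partial S|+|\partial S'|$ for all $S,S'$. So if two members of $\mathcal F$ intersect, we can remove their intersection from one of them and keep it thin. We may therefore assume that the members of $\mathcal F$ are disjoint.

For each $S\in\mathcal F$, take as roots the vertices of $S$ incident with $\partial S$, and replace $H[S]$ by the subgraph from Lemma~\ref{lem:type}. As $S$ has no terminal, the trees $K_i$, and likewise any system of paths realising $\kappa_H(T)$, meet $H[S]$ in disjoint connected subgraphs that are attached to the rest through roots. So the replacements preserve (a) and~(b).

A vertex outside $U\cup\bigcup\mathcal F$ of degree other than~$2$ is either a neighbour of that set or a vertex of degree at least~$3$ in an original tree~$K_i$. Thus the new graph has $O_{\Delta,L}(|U|)$ vertices of degree other than~$2$. Delete its components without terminals, and suppress non-terminals of degree~$2$ for as long as the graph remains simple. The result is~$J$.
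\end{proof}

\subsection{An expanding part of the hitting set}

\begin{lemma}\label{lem:core}
There are absolute constants $L_0$ and $c_0>0$ as follows. For every integer $L\ge L_0$ there is $\delta=\delta(L)>0$ such that, if $t\ge k/\delta$, then $G$ has a subgraph $H_0$ of maximum degree at most~$17$ and sets $X_0\subseteq X\cap V(H_0)$ and $B\subseteq V(H_0)$ satisfying
\begin{enumerate}
\item $|X_0|\ge\delta t$ and $|B|\ge c_0|X_0|$;
\item $|S\cap X_0|\le3|N_{H_0}(S)|^2$ for every $S\subseteq V(H_0)$ with $|S\cap X_0|\le L$;
\item in $H_0$, the set $B$ is linked to $X_0$ and all its vertices are $(X_0,12)$-anchored.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Grouping $X$ into trees.} Put $M=20L$. Among the forests $F\subseteq G$ that contain $X$, have maximum degree at most~$10$, and have all vertices of degree at most~$1$ in~$X$, choose one with fewest components. The set $D_0$ of its vertices of degree~$10$ has size at most $t/8$, and no path of $G-D_0$ joins two components of~$F$. By Lemma~\ref{lem:min}(b), the components of $F$ with fewer than $M$ vertices of $X$ contain at most $t/8+Mk\le t/2$ vertices of $X$ in total, if $\delta$ is small.

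Partition every other component into subtrees, each with between $M$ and $10M$ vertices of~$X$. To do so, root it at a leaf, repeatedly detach a minimal subtree of descendants having at least $M$ vertices of~$X$, and add the remainder to the last piece. Call these subtrees \emph{groups}. There are at most $t/M$ groups, and they contain at least $t/2$ vertices of~$X$.

\emph{Choosing $X_0$.} Choose as many sets $U_1,\dots,U_s\subseteq X$ as possible, each of size $2L$ and lying in distinct groups, subject to the following condition. With $X_0=\bigcup_iU_i$, some subgraph $H'$ of $G$ contains $X_0$, has maximum degree at most~$7$, and satisfies
\begin{equation}\label{eq:local}
|S\cap U_i|\le3|N_{H'}(S)|\quad\text{for all $i$ and all $S\subseteq V(H')$ with }|S\cap X_0|\le L.\tag{$\dagger$}
\end{equation}
By Lemma~\ref{lem:sparse} with terminals $X_0$, we may assume that the set $D$ of vertices of degree at least~$3$ in $H'$ has size $O_L(s)$.

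Suppose that $s<\delta t$. Let $r\ge 2L$ be such that havens of order $r$ dominate walls of order~$2L$. Apply Lemma~\ref{lem:split} to $G-D$, with $\mu$ the indicator of~$X$, $q=200Mr$, and $\eps=0$, to obtain a set $Y$ of size at most $t/(200M)$. Call a group \emph{free} if it avoids $X_0\cup D\cup Y$. For small~$\delta$, the free groups contain at least $2t/5$ vertices of~$X$, and $|D\cup Y|\le t/10$.

Let $T$ be a free group in a component $P$ of $G-D-Y$ with $\mu(P)>4q$. Take a wall $W$ of order $2L$ dominated by $\beta_P$, and for $i\in[2L]$ a vertex $w_i$ in its $i$-th row and $i$-th column. We claim that $P$ has no $2L$ disjoint paths from $X\cap V(T)$ to $\{w_1,\dots,w_{2L}\}$.

Otherwise, let $U_{s+1}$ be the set of their first vertices, and add the paths and $W$ to~$H'$. The added graph has maximum degree at most~$5$ and avoids~$D$, so the maximum degree remains at most~$7$. Condition \eqref{eq:local} persists for $i\le s$. To check it for $s+1$, we may assume that $3|N(S)|<L$. For each~$i$, take the union of the $i$-th row, the $i$-th column, and the path ending at~$w_i$. These $2L$ connected graphs pairwise intersect and have congestion at most~$3$. At least $2L-3|N(S)|>L$ of them avoid $N(S)$, and those lie all inside or all outside~$S$. As $|S\cap U_{s+1}|\le L$, they lie outside, so $|S\cap U_{s+1}|\le3|N(S)|$. This contradicts the maximality of $s$ and proves the claim.

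So some set $Z_T$ of fewer than $2L$ vertices separates $X\cap V(T)$ from $\{w_1,\dots,w_{2L}\}$ in~$P$. As $\beta_P(Z_T)$ contains some $w_i$, it avoids $X\cap V(T)$. Now delete $D$, $Y$, and all sets $Z_T$ from~$G$, at most $t/5$ vertices in all. Every vertex of $X$ in a free group is deleted or lies in a component with at most $4q$ vertices of~$X$. Lemma~\ref{lem:min}(b) gives $2t/5\le t/5+4qk$, which is false for small~$\delta$. Hence $|X_0|\ge s\ge\delta t$.

Let $H_0$ be the union of $H'$ and the groups containing $U_1,\dots,U_s$. Suppose that $|S\cap X_0|\le L$. If $S$ meets $U_i$, then the group of $U_i$ meets $N_{H_0}(S)$, because $U_i\not\subseteq S$. So $S$ meets at most $|N_{H_0}(S)|$ of the sets $U_i$, and \eqref{eq:local} gives~(b).

\emph{Choosing $B$.} Let $B$ be a largest set satisfying~(c). By Menger's theorem, some set $Y_0$ of size $|B|$ meets all paths of $H_0$ from $(X_0,12)$-anchored vertices to~$X_0$. Now let $r$ be the order required by Lemma~\ref{lem:central} for $Z=\emptyset$, let $q$ be a large absolute constant, and put $L_0=4q$. Apply Lemma~\ref{lem:split} to $H_0-Y_0$, with $\mu$ the indicator of $X_0$ and $\eps=0$.

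If a resulting component $P$ had $\mu(P)>4q$, then an $\emptyset$-central vertex of $P$ would be $(X_0,12)$-anchored in $H_0$ and joined to $X_0$ in $H_0-Y_0$. This is impossible. So by~(b), each component has at most $\min\{4q,3|N_{H_0}(P)|^2\}\le\sqrt{12q}\,|N_{H_0}(P)|$ vertices of~$X_0$. Summing, we obtain
\[|X_0|\le\bigl(1+17\sqrt{12q}\bigr)\bigl(|B|+r|X_0|/q\bigr).\]
For large $q$ this gives $|B|\ge c_0|X_0|$.
\end{proof}

\section{Collecting paths}\label{sec:collect}

\subsection{Leaving one subgroup}

\begin{lemma}\label{lem:zero}
Let $H$ be a $\Gamma$-labelled graph, let $B\subseteq V(H)$, and let $\Lambda$ be a subgroup containing the value of every path with both ends in~$B$. Then
\begin{enumerate}
\item $\gamma(O)\in\Lambda$ for every cycle $O$ that is joined to $B$ by three disjoint paths, and
\item $2\gamma(P)\in\Lambda$ for every path $P$ with $B$-anchored ends.
\end{enumerate}
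\end{lemma}

\begin{proof}
We work modulo $\Lambda$. For (a), choose the three paths to meet $O$ only in their ends. They divide $O$ into arcs of values $x_1,x_2,x_3$. Joining two of the paths along $O$ in both directions shows that $x_1+x_2=x_3$. Adding the three equations of this form gives $x_1+x_2+x_3=0$.

For (b), we may assume that $P$ has distinct ends $u$ and $v$, not both in~$B$, and no anchored internal vertex. Then $|B|\ge3$. Define a simple labelled graph $H^*$ on the anchored vertices. Join any two vertices of $B$ by an edge of value~$0$. Join any other two if $H$ has a path between them with no anchored internal vertex, and give this edge the value of one such path, choosing $P$ for~$uv$. The chosen paths are internally disjoint by Lemma~\ref{lem:tripod}. After deleting any two vertices of $H^*$, every other vertex can still reach the clique~$B$. So $H^*$ is $3$-connected.

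A cycle of $H^*$ with at least two vertices in $B$ has value $0$ by hypothesis. Any other cycle corresponds to a cycle of $H$ with at least three anchored vertices. Two vertices cannot separate that cycle from~$B$, so it has value $0$ by~(a). Finally, $H^*$ has three internally disjoint paths from $u$ to~$v$, one of which is the edge~$uv$. Any two of their values sum to~$0$, so $2\gamma(P)=0$.
\end{proof}

The next lemma is our linear substitute for Theorem~\ref{thm:wollan}. Its paths need not end in~$B$, and the fans at their ends may overlap.

\begin{lemma}\label{lem:collect}
Let $G^\circ$ be a $\Gamma$-labelled graph, let $B\subseteq V(G^\circ)$, and let $\Lambda$ be a subgroup. For some $j\ge0$, both of the following exist:
\begin{enumerate}
\item a set of at most $20j$ vertices meeting every path that has both ends in $B$ and value outside~$\Lambda$;
\item a subgraph $H$ of maximum degree at most~$10$ containing disjoint paths $P_1,\dots,P_j$ and disjoint paths $R_1,\dots,R_j$, such that $\gamma(P_l)\notin\Lambda$, the ends of $P_l$ are $B$-anchored in~$H$, and $R_l$ runs from $P_l$ to~$B$.
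\end{enumerate}
\end{lemma}

\begin{proof}
We move a separator towards~$B$. After $i$ steps we have subgraphs $G_i$ and $H_i$ of $G^\circ$ and a set $Y_i\subseteq V(G_i)$ with $|Y_i|\le18i$, $B\subseteq V(G_i)$, and $V(H_i)\cap V(G_i)\subseteq Y_i$. They satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item In $G_i$, the set $Y_i$ is linked to $B$, and so is $Y_i\cup\{w\}$ for every vertex~$w$.
\item $H_i$ contains disjoint paths $P_1,\dots,P_i$ with values outside~$\Lambda$, each end of which lies in $B$ or has a $3$-fan to $Y_i$ in~$H_i$. It also contains disjoint paths, one from each $P_l$ to $Y_i$, which meet $Y_i$ only in their last vertices.
\item Every edge of $G^\circ$ incident with $V(G_i)\setminus Y_i$ lies in $G_i$ or is incident with an end of one of $P_1,\dots,P_i$.
\end{enumerate}
Initially $H_0$ and $Y_0$ are empty, and $G_0$ consists of the components of $G^\circ$ that meet~$B$.

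Suppose that $G_i-Y_i$ has a path with both ends in $B$ and value outside~$\Lambda$. Cut it at the vertices that are $B$-anchored in $G_i-Y_i$, and let $P_{i+1}$ be a piece with value outside~$\Lambda$, with ends $u$ and~$v$. Let $F$ be the vertex set of the component of non-anchored vertices of $G_i-Y_i$ containing its interior, or $F=\emptyset$ if it is an edge. Then $F\cap B=\emptyset$, and $N_{G_i}(F)\subseteq Y_i\cup\{u,v\}$ by Lemma~\ref{lem:tripod}.

For each of $u$ and $v$ that is not in~$B$, choose a $3$-fan from it to $B$ in $G_i-Y_i$. Choose also a set $\mathcal L$ of disjoint paths linking $Y_i\cup\{u\}$ to $B$ in~$G_i$. Obtain $G^*$ from $G_i$ by deleting the edges at $u$ or $v$ that are not used by $P_{i+1}$, the fans, or~$\mathcal L$. Then $u$ and $v$ have degree at most~$8$ in~$G^*$. Put
\[S=Y_i\cup F\cup\{u,v\}\cup N_{G^*}(\{u,v\}).\]
Among the separations $(V_1,V_2)$ of $G^*$ with $S\subseteq V_1$ and $B\subseteq V_2$, choose one of minimum order and, subject to this, with $V_2$ minimal. Set $Y_{i+1}=V_1\cap V_2$ and $G_{i+1}=G^*[V_2]$. Comparison with $(S,V(G^*)\setminus F)$ gives $|Y_{i+1}|\le|Y_i|+18$.

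If (i) failed, Menger's theorem would give a separation $(V'_1,V'_2)$ of $G_{i+1}$ with $Y_{i+1}\subseteq V'_1$ and $B\subseteq V'_2$, whose order is either less than $|Y_{i+1}|$, or equal to it with $V'_2\neq V_2$. Then $(V_1\cup V'_1,V'_2)$ would contradict our choice. Property (iii) is immediate. To form $H_{i+1}$, add to $H_i$ the path $P_{i+1}$ and the segment of each fan path and each path of $\mathcal L$ up to its first vertex in~$V_2$. All added vertices lie in~$V_1$. The segments of $\mathcal L$ prolong the old fans and paths in (ii) to $Y_{i+1}$, and supply the new path from~$u$. If $u\notin B$, then $u\notin V_2$ by minimality, since all its neighbours lie in~$V_1$. So its truncated fan is a $3$-fan to $Y_{i+1}$, and likewise for~$v$. This proves~(ii).

The paths $P_l$ are disjoint, so the process stops after some number $j$ of steps. By~(iii), the set $Y_j$ together with the ends of $P_1,\dots,P_j$ satisfies~(a). Obtain $H$ from $H_j$ by adding paths that link $Y_j$ to $B$ in~$G_j$. It remains to bound the degrees. A vertex outside the current separator gains at most~$9$ edges in a step, and if it gains any, then it enters the separator or leaves the current graph. A vertex of the separator stays there until it leaves the current graph. It gains at most one edge, either when it leaves or at the very end.
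\end{proof}

\subsection{Generating an element of \texorpdfstring{$A'$}{A'}}

\begin{lemma}\label{lem:trees}
There is $C=C(m,\omega)$ as follows. Let $B$ be linked to $X$ in~$G$, with $|B|\ge Ck$. Then there are a subgraph $H_1$ of maximum degree at most~$C$, a set $B'\subseteq B$ with $|B'|\ge|B|/C$, and a family $(T_x:x\in B')$ of connected subgraphs of $H_1$ with congestion at most~$C$ and $x\in V(T_x)$, such that the following holds. Each $T_x$ contains a nonempty set $\cP_x$ of paths whose ends are $B$-anchored in $H_1$ and whose values generate a subgroup meeting~$A'$.
\end{lemma}

\begin{proof}
Take closures with respect to $A'$, and write $\Lambda_x$ for the closure of the set of values of~$\cP_x$. The \emph{rank} of a closure is the largest number of strict inclusions in a chain of closures ending in it. By Lemma~\ref{lem:chain}, it is less than~$h$.

Start with $B'=B$, with $T_x$ the trivial path at~$x$, and with $\cP_x=\{T_x\}$. We proceed in rounds, so that after $i$ rounds every $\Lambda_x$ has rank at least~$i$. Each round divides $|B'|$ by at most $200$, raises the congestion by at most~$2$, and raises the maximum degree of $H_1$ by at most~$10$. There are fewer than $h$ completed rounds, so for large $C$ we may assume $|B'|\ge10k$ throughout.

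If $\Lambda_x$ meets $A'$ for at least half of the $x\in B'$, keep these and stop. Otherwise keep only those $x$ for which $\Lambda_x$ avoids $A'$, and divide them into classes according to~$\Lambda_x$.

Suppose that there are at least $|B'|/20$ disjoint paths between different classes. For each of them, with ends $x$ and~$y$, replace $T_x$ by the union of $T_x$, $T_y$, and the path, and replace $\cP_x$ by $\cP_x\cup\cP_y$. Keep only these vertices~$x$, and add the paths to~$H_1$. The new closure contains two distinct closures of rank at least~$i$, so the round is complete.

Otherwise, Theorem~\ref{thm:mader} gives a set $Y_0$ of size at most $|B'|/10$ such that every component of $G-Y_0$ meets at most one class. Apply Lemma~\ref{lem:collect} to each component that meets a class, with its vertices of $B'$ and their common subgroup~$\Lambda_x$. Let $j$ be the total number of paths $P_l$ obtained, and let $Y_1$ be the union of the hitting sets, so that $|Y_1|\le20j$. By Lemma~\ref{lem:zero}(a), each allowable cycle of $G-Y_0-Y_1$ can be separated from $B'$ in that graph by at most two vertices.

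While some allowable cycle is still joined to~$B'$, delete such a separator for it. The cycles chosen are pairwise disjoint, so we delete a set $Y_2$ of at most $2k$ vertices. Put $Y=Y_0\cup Y_1\cup Y_2$. Of the paths linking $B'$ to~$X$, at most $|Y|$ meet~$Y$, and the others end in components of $G-Y$ without allowable cycles. By Lemma~\ref{lem:min}(a),
\[|B'|\le2|Y|\le|B'|/5+40j+4k,\]
so $j\ge|B'|/100$. For each path $R_l$, with last vertex $x\in B'$, add $P_l\cup R_l$ to $T_x$ and add $P_l$ to~$\cP_x$. Keep only these vertices~$x$, and add the subgraphs from Lemma~\ref{lem:collect} to~$H_1$. As $\gamma(P_l)\notin\Lambda_x$, the ranks increase and the round is complete.
\end{proof}

\section{Finding allowable cycles}\label{sec:cycles}

\subsection{One cycle from a haven of constant order}

\begin{lemma}\label{lem:one}
There are integers $\zeta$ and $\rho>\zeta+2$, depending only on $m$, $\omega$, and~$\theta$, as follows. Let $G'\subseteq G$ have a haven of order~$\rho$. Suppose that for every set $Z$ of at most $\zeta$ vertices, $G'-Z$ contains paths $P$ and $P'$ with $Z$-central ends such that $(\gamma(P),\gamma(P'))$ is good. Then $G'$ contains an allowable cycle.
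\end{lemma}

\begin{proof}
Take $h$ from Lemma~\ref{lem:chain} and $c,w,f$ from Lemma~\ref{lem:walltools}. Put $s_h=1$ and $s_i=4s_{i+1}+h$ for $0\le i<h$, and let $\zeta=\max_i50f(s_i)^4$. For a given $\ell$, put
\[d_h=\max\{\theta,\zeta+5,c(h,\ell)\}\qquad\text{and}\qquad d_i=\max\{d_{i+1},w(s_{i+1},d_{i+1})\}\quad(0\le i<h).\]
Let $\psi(m+1)=3$, and let $\psi(j)$ be the value of $d_0$ for $\ell=\psi(j+1)+2$. If $\rho$ is large, then after shifting, the haven dominates an $(I,\ell)$-clean wall $W$ with $d_0$ rows and columns, for some $I$ and~$\ell$. Every cycle of $W$ has $\gamma_j$-value zero for $j\in I$. Hence $I\subseteq[m']$ and $A'\subseteq A_I$. By Lemma~\ref{lem:pairs}(a), the paths in the hypothesis satisfy $\gen{2\gamma(P),2\gamma(P')}\cap A_I\ne\emptyset$, and shifting does not affect this.

We take $\perp$ and $\cl$ with respect to $A_I$. These depend only on the coordinates in~$I$, in which row-extensions do not change values. Suppose that $G'$ has no allowable cycle. For $i=0,\dots,h$ we construct a $d_i$-column-slice $W_i$ of $W$ and sets $\cP_1,\dots,\cP_i$ of $s_i$ $W_i$-handles, all disjoint, such that the values in each $\cP_l$ lie outside the closure of the values in $\cP_1\cup\dots\cup\cP_{l-1}$. For $i=h$ this contradicts Lemma~\ref{lem:chain}(c).

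Start with $W_0=W$, and suppose that stage $i<h$ is done. Select handles from $\cP_1\cup\dots\cup\cP_i$ one at a time, for as long as $\Sigma^\perp$ can be strictly decreased, where $\Sigma$ is the set of subset sums of the selected values. Fewer than $h$ handles are selected. By Lemma~\ref{lem:walltools}(b), $\Sigma$ avoids $A_I$, so $0\in\Sigma^\perp$. By Lemma~\ref{lem:chain}(b), $\Sigma^\perp$ is invariant under the value of every unselected handle. So the unselected values generate a subgroup of $\Gamma$ contained in $\Sigma^\perp$, which avoids $A_I$ because $0\in\Sigma$. Their closure $\Lambda$ therefore avoids~$A_I$.

We claim that there are $f(s_{i+1})$ disjoint $V_3(W_i)$-paths with values outside~$\Lambda$. If not, Theorem~\ref{thm:wollan} gives a set $Z$ of at most $\zeta$ vertices meeting all such paths. For any set $Z'$ of at most two vertices, $\beta(Z\cup Z')$ contains an inner column of~$W_i$. So every $Z$-central vertex is $V_3(W_i)$-anchored in $G'-Z$. Now Lemma~\ref{lem:zero}(b) gives $2\gamma(P),2\gamma(P')\in\Lambda$ for the paths in the hypothesis, a contradiction.

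Apply Lemma~\ref{lem:walltools}(c) to $\Lambda$ and $4s_{i+1}$ unselected handles from each~$\cP_l$. Since $\cl$ is monotone, this gives stage $i+1$.
\end{proof}

\subsection{Many disjoint havens}
Fix integers $\zeta\ge0$ and $\rho>\zeta+2$, and disjoint nonempty vertex sets $Q_1,\dots,Q_p$ of a graph, whose elements we call \emph{marked}. A connected subgraph is \emph{$(\rho,\zeta)$-rich} if it has a haven of order $\rho$ such that, for every set $Z$ of at most $\zeta$ vertices, more than $\zeta$ of the sets $Q_i$ consist of $Z$-central vertices.

\begin{lemma}\label{lem:rich}
For all $\Delta$, $C_0$, $\rho$, and $\zeta$ as above there is $L$ such that, for every $C_1$, there is $c>0$ as follows. Let $J$ have $n\ge2$ vertices and maximum degree at most~$\Delta$, and let $U\subseteq V(J)$ with $n\le C_1|U|$. Let $K_1,\dots,K_p$ be disjoint connected subgraphs with $p\ge|U|/C_0$, and let $\emptyset\ne Q_i\subseteq V(K_i)\cap U$. Suppose that every $S\subseteq V(J)$ with $|S\cap U|\le L$ satisfies
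\begin{enumerate}[label=\textnormal{(E\arabic*)}]
\item\label{e1} $|S\cap U|\le C_0|N(S)|^2$, and
\item\label{e2} $|N(S)|\ge3$ if $S$ contains a marked vertex.
\end{enumerate}
Then $J$ has at least $cn/\log n$ disjoint $(\rho,\zeta)$-rich subgraphs. If $J$ excludes a fixed minor, then it has at least $c'n$, where $c'>0$ may also depend on that minor.
\end{lemma}

\begin{proof}
We may enlarge $\rho$ so that Lemma~\ref{lem:central} applies to all sets of size at most~$\zeta$. Put $r=2\Delta\rho+1$, let $q$ be large in terms of $\Delta,C_0,\rho,\zeta$, and put $L=4q$. Given $C_1$, put $\eps=r/(2qC_1)$. Implicit constants in this proof may depend on all these numbers. We show that
\begin{equation}\label{eq:goal}
\text{if $|Y_0|\le\eps n$, then $J-Y_0$ has a rich subgraph with $O(\log n)$ vertices.}\tag{$\ddagger$}
\end{equation}
The first conclusion then follows greedily. If $J$ excludes a fixed minor, repeated use of the separator theorem~\cite{AST} gives at most $\eps n/2$ vertices whose deletion leaves components of bounded size. Including them in $Y_0$, we obtain rich subgraphs of bounded size, and hence the second conclusion.

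\emph{Step 1: most marked vertices are central.} Give each vertex weight $|U|/n$, plus $1$ if it lies in~$U$. The total weight is $2|U|$. Lemma~\ref{lem:split}, applied to $J-Y_0$, yields a set $Y\supseteq Y_0$ with $|Y|\le3r|U|/q$. Call a component $P$ of $J-Y$ \emph{heavy} if $\mu(P)>4q$. There are at most $|U|/q$ heavy components. Call a heavy component \emph{small} if it has at most $n_0$ vertices, where $n_0$ is a constant to be chosen last, and \emph{large} otherwise.

We may assume that no small component $P$ is rich. So it has a set $Z_P$ of size at most $\zeta$ for which at most $\zeta$ sets $Q_i$ consist of $Z_P$-central vertices with respect to~$\beta_P$. For large $P$ put $Z_P=\emptyset$. Let $Y'$ be the union of $Y$ and all $Z_P$, so that $|Y'|\le(3r+\zeta)|U|/q$. Call a vertex \emph{central} if it is $Z_P$-central in a heavy component~$P$.

Let $S$ be a component left after deleting $Y'$ and all central vertices. Either $S$ is a component of $J-Y$ that is not heavy, or it lies in a heavy component~$P$. In the second case, its set $Z'$ of neighbours in $P-Z_P$ has size at most two by Lemma~\ref{lem:tripod}. Moreover $S\ne\beta_P(Z_P\cup Z')$, since the latter contains a central vertex by Lemma~\ref{lem:central}. In both cases $|S\cap U|\le4q=L$, and $S$ has at most two neighbours outside~$Y'$.

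If $S$ contains a marked vertex, then by \ref{e2} the number $e(S)$ of edges between $S$ and $Y'$ is positive. So $|N(S)|\le3e(S)$, and \ref{e1} gives
\[|S\cap U|\le\min\{4q,9C_0e(S)^2\}\le6\sqrt{C_0q}\,e(S).\]
Hence at most $(1+6\Delta\sqrt{C_0q})|Y'|$ marked vertices are not central. We choose $q$ so that this number and $\zeta|U|/q$ are both at most $p/8$. This choice does not depend on~$C_1$.

Discard $i$ if $K_i$ meets $Y'$, if $Q_i$ has a vertex that is not central, or if $K_i$ lies in a small component. This discards at most $3p/8$ indices. Discard also the at most $p/4$ indices with $|V(K_i)|>4C_0C_1$. Then $\Omega(n)$ indices remain. So some large component~$P$, with $\nu$ vertices say, contains $K_i$ for $\Omega(\nu)$ remaining indices~$i$. From now on we work in~$P$.

Fix an integer $b>qC_1$, so that any $b$ vertices have weight more than~$q$. Let $K_i^+$ be the subgraph induced by the vertices at distance at most $b$ from~$K_i$. These connected graphs have at least $b$ vertices, bounded size, and bounded congestion. So we may keep $\Omega(\nu)$ indices for which they are disjoint. Let $u\in Q_i$, and let $Z'\not\ni u$ have size at most two. Then $u$ lies in $\beta_P(Z')$, which has at least $\nu-b-2\ge b$ vertices. A breadth-first search from $u$ shows that
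\begin{equation}\label{eq:ball}
\text{the component of $K_i^+-Z'$ containing $u$ has at least $b$ vertices.}\tag{$\diamond$}
\end{equation}
List all $b$-element subsets of $V(K_i^+)$ as $T_{i,1},\dots,T_{i,d}$, with repetitions if necessary, where $d$ is a constant independent of $i$ and~$n_0$. Put $\eta=1/(2rd)$.

\emph{Step 2: short flows.}
\begin{claim*}
Let $T\subseteq V(P)$ have size $b$. For at least $(\nu^{1-\eta}/2)^r$ sequences $(w_1,\dots,w_r)$ of vertices outside~$T$, there are $r$ edge-disjoint paths of total length $O(\log n)$, running from $T$ to $w_1,\dots,w_r$ respectively.
\end{claim*}

To see this, let $b\le|S|\le\nu^{1-\eta}$. Then $|\partial_PS|\ge r$, since otherwise $N_P(S)$ would separate two sets of weight more than~$q$, contrary to Lemma~\ref{lem:split}(a). By Lemma~\ref{lem:split}(b), also $|\partial_PS|\ge\lambda|S|$, where $\lambda=\eps\eta\log\nu/\log n$.

We build an integral flow from~$T$, with unit edge capacities, by $r$ augmentations. Before each of them, the net flow out of any such set $S\supseteq T$ is at most $r-1$. So at least
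\[\tfrac12\bigl(|\partial_PS|-(r-1)\bigr)\ge|\partial_PS|/(2r)\ge\lambda|S|/(2r)\]
edges can be traversed out of $S$ in the residual graph. Thus the balls around $T$ in the residual graph grow by a factor of at least $1+\lambda/(2r\Delta)$ until they have more than $\nu^{1-\eta}$ vertices. This takes $O(\log\nu/\lambda)=O(\log n)$ steps. Hence there are at least $\nu^{1-\eta}-b\ge\nu^{1-\eta}/2$ choices for the next sink that admit an augmenting path of length $O(\log n)$. Decomposing the final flow into paths proves the claim.

\emph{Step 3: common sinks.} Apply the claim to each of $T_{i,1},\dots,T_{i,d}$. For each kept index~$i$, we obtain at least $2^{-rd}\nu^{rd-1/2}$ of the $\nu^{rd}$ sequences of $rd$ vertices. So some sequence is obtained for $\Omega(\sqrt\nu)$ indices. If $n_0$ is large, we can choose $\rho+2\zeta+1$ of them. Let $J'$ be the union of their graphs $K_i^+$ and their systems of paths to this sequence. It has $O(\log n)$ vertices.

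A set $Z$ of fewer than $\rho$ vertices meets at most $\Delta|Z|<r/2$ paths of each system. So for any two chosen indices $i,i'$ and any $l\in[d]$, some path of $J'-Z$ joins $T_{i,l}$ to $T_{i',l}$. In particular $J'$ is connected, and all chosen graphs $K_i^+$ that avoid $Z$ lie in one component $\beta(Z)$ of $J'-Z$. This defines a haven of order~$\rho$.

Now let $|Z|\le\zeta$. More than $\zeta$ chosen graphs $K_i^+$ avoid~$Z$. For such an index~$i$, let $u\in Q_i$, and let $Z'\not\ni u$ have size at most two. By \eqref{eq:ball}, the component of $K_i^+-Z'$ containing $u$ includes some $T_{i,l}$. This set is joined in $J'-Z-Z'$ to a chosen graph $K_{i'}^+$ that avoids $Z\cup Z'$. So $u$ is $Z$-central. Thus $J'$ is rich, which proves~\eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L\ge L_0$ be an integer to be chosen later. Until then, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $m$ and~$\omega$, and in particular not on~$L$. We may assume that $t/k$ exceeds any given function of $m$, $\omega$, and~$L$, since otherwise we are done. Take $H_0$, $X_0$, and $B$ from Lemma~\ref{lem:core}. Apply Lemma~\ref{lem:trees} to~$B$, and put $H=H_0\cup H_1$. Its maximum degree is at most some $\Delta=O(1)$.

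Call the $(X_0,12)$-anchored vertices of $H$ \emph{anchors}. The vertices of $B$ are anchors, and hence so are all $B$-anchored vertices of~$H$. A \emph{link} is a path of $H$ whose ends are anchors and whose internal vertices are not. By Lemma~\ref{lem:tripod},
\begin{equation}\label{eq:link}
\text{a connected subgraph of $H$ that has an anchor and meets a link contains an end of it.}\tag{$*$}
\end{equation}
In particular, two links that meet share an end.

\emph{Making the good pairs disjoint.} For $x\in B'$, cut the paths of $\cP_x$ into links. By Lemma~\ref{lem:pairs}(b), $T_x$ contains links $P_x$ and $P'_x$, possibly equal, whose values form a good pair. By Lemma~\ref{lem:pairs}(c), there is $B^*\subseteq B'$ of size $\Omega(|X_0|)$ such that $(\gamma(P_x),\gamma(P'_y))$ is good for all $x,y\in B^*$.

Choose an end $u_x$ of $P_x$ and an end $u'_x$ of~$P'_x$. The graphs $T_x$ have bounded congestion, so $\Omega(|X_0|)$ vertices are needed to separate $\{u_x:x\in B^*\}$ from $\{u'_y:y\in B^*\}$ in~$H$. Menger's theorem gives $\Omega(|X_0|)$ disjoint paths between these sets. For each such path~$R$, from $u_x$ to $u'_y$ say, put $K=P_x\cup R\cup P'_y$, and let $Q$ be the set of ends of $P_x$ and~$P'_y$.

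The graphs $K$ have bounded congestion. If two of them meet, then by \eqref{eq:link} one contains a vertex of the set $Q$ of the other. Their intersection graph therefore has bounded average degree. So we can choose $p=\Omega(|X_0|)$ disjoint ones, say $K_1,\dots,K_p$, with corresponding sets $Q_1,\dots,Q_p$ of marked vertices.

\emph{Checking expansion.} Put $U=X_0\cup Q_1\cup\dots\cup Q_p$, so that $p=\Omega(|U|)$. Each marked vertex is joined to $X_0$ through its graph $T_x$ and the path that links $x$ to~$X_0$. These connections have bounded congestion. So every $S\subseteq V(H)$ contains $O(|S\cap X_0|+|N_H(S)|)$ marked vertices.

Suppose that $|S\cap U|\le L$. Lemma~\ref{lem:core}(b) gives $|S\cap X_0|\le3|N_H(S)|^2$, and hence $|S\cap U|=O(|N_H(S)|^2)$. If $|N_H(S)|\le2$, then $|S\cap X_0|\le12$, so $S$ contains no anchor and thus no marked vertex. Therefore, for some $C_0=C_0(m,\omega)\ge1$, we have $p\ge|U|/C_0$ and $H$ satisfies \ref{e1} and~\ref{e2}.

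\emph{Packing cycles.} Take $\rho$ and $\zeta$ from Lemma~\ref{lem:one}. As $\Delta$ and $C_0$ do not depend on~$L$, we can now fix $L\ge\max\{L_0,3\}$ at least as large as Lemma~\ref{lem:rich} requires for $\Delta$, $C_0$, $2\rho$, and~$\zeta$. Apply Lemma~\ref{lem:sparse} to $H$, $U$, and $K_1,\dots,K_p$. We obtain a graph $J$ with $n$ vertices, where $\delta t\le n\le C_1|U|$. Conditions \ref{e1} and~\ref{e2} depend only on the numbers $\min\{\kappa(T),L\}$ with $|T|\le L$, so they hold in~$J$. The sets $Q_i$ still lie in disjoint connected subgraphs. By Lemma~\ref{lem:rich}, $J$ has at least $cn/\log n$ disjoint $(2\rho,\zeta)$-rich subgraphs.

For each such subgraph $J'$, let $G'$ consist of its subdivision in $H$ together with the two links defining $Q_i$, for every $i$ with $Q_i\subseteq V(J')$. The subdivisions are disjoint and connected, and each contains an anchor. So the graphs $G'$ are disjoint by~\eqref{eq:link}. We verify that each satisfies the hypothesis of Lemma~\ref{lem:one}.

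A \emph{shadow} of $Z\subseteq V(G')$ consists of $Z\cap V(J')$ and one or both ends of every edge of $J'$ whose subdividing path has an internal vertex in~$Z$. Let $\beta$ be the haven of~$J'$. For $|Z|<\rho$, let $\beta'(Z)$ be the component of $G'-Z$ containing the vertices of $\beta(\widehat Z)$, where $\widehat Z$ is the largest shadow of~$Z$. Then $\beta'$ is a haven of order~$\rho$, and $\beta'(Z)$ contains the vertices of $\beta(Z^\circ)$ for every shadow $Z^\circ$ of~$Z$.

Let $|Z|\le\zeta$, and fix a shadow $Z^\circ$ of size at most~$\zeta$. A $Z^\circ$-central vertex $u$ of $J'$ is $Z$-central in~$G'$, because any set of at most two vertices other than $u$ has a shadow of size at most two that avoids~$u$. More than $\zeta$ sets $Q_i$ consist of such vertices. As the graphs $K_i$ are disjoint, for one of these sets both links avoid~$Z$. Their values form a good pair, as required.

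So each $G'$ contains an allowable cycle, and $k>cn/\log n$. This gives $t\le n/\delta\le Ck\log k$ with $C=C(m,\omega,\theta)$. If $G$ excludes a fixed minor, then so does~$J$, and we obtain $k>c'n\ge c'\delta t$ instead.
\end{proof}

\section{Applications and discussion}\label{sec:app}

\subsection{Deriving Theorems~\ref{thm:concrete} and~\ref{thm:intro}}
Theorem~\ref{thm:intro} is the case $m'=m$ of Theorem~\ref{thm:main}. For Theorem~\ref{thm:concrete}, take $\Gamma=\mathbb Z^s\times\mathbb Z_z\times\mathbb Z$. In the first $s$ coordinates, label an edge $1$ if it is incident with the corresponding member of $\mathcal S$ and $0$ otherwise, and forbid~$0$. In the last two coordinates, label every edge~$1$, and forbid the residues other than $\ell$ and the positive integers below $\ell_0$, respectively. The proof of \cite[Theorem~8.3]{GHKOY} shows that, whenever these cycles have the Erd\H{o}s-P\'osa property, $A_{[s+1]}$ satisfies \ref{c1} and~\ref{c2}. Every cycle is non-zero in the last coordinate, so Theorem~\ref{thm:main} applies with $m'=s+1$.

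\subsection{The lower bound}
We adapt the usual construction from graphs of large girth.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A triangle with value in $A$ deals with bounded~$k$, so let $k$ be large. Lubotzky, Phillips, and Sarnak~\cite{LPS} constructed $6$-regular graphs $F$ on $n$ vertices, with girth $\Omega(\log n)$, in which $|N_F(S)|=\Omega(|S|)$ for all $|S|\le n/2$. Consecutive available values of $n$ have bounded ratio.

Add $\lfloor n/4\rfloor$ disjoint edges to $F$ one at a time, each joining two unmatched vertices at distance $\Omega(\log n)$ in the current graph. This is possible because all degrees are at most~$7$ and at least $n/2$ vertices are unmatched. The girth remains $\Omega(\log n)$, so we can choose $n=\Theta(k\log k)$ such that there are no $k$ disjoint cycles. Label the edges of $F$ by $0$ and the new edges by some $a\in A$.

By expansion, for every small enough absolute constant $\eps>0$ and every set $Y$ of at most $\eps n$ vertices, one component of $F-Y$ contains all but $O(\eps n)$ vertices. It then contains both ends of a new edge, which closes a cycle of value $a$ avoiding~$Y$.
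\end{proof}

\subsection{Open problems}
Our constants are not explicit, because Lemma~\ref{lem:type} relies on well-quasi-ordering. We also do not treat sets $A$ for which the Erd\H{o}s-P\'osa property fails. For such sets, the structural theorem \cite[Theorem~3.3]{GHKOY} still bounds the hitting set in graphs that contain no large obstruction. Our proof uses \ref{c2} to reduce to pairs and \ref{c1} to pass to doubled values, and we have not been able to replace these conditions by the absence of obstructions.

\begin{problem}
Does \cite[Theorem~3.3]{GHKOY} hold with a hitting set of size $O(k\log k)$ when $m$, $\omega$, and the size of the obstruction are fixed?
\end{problem}

\end{document}
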